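\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathscr L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sell}{\mathbb S_{\lambda,\Lambda}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\normK}[1]{\lVert #1\rVert_{\rm K}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the kinetic Harnack estimates]
{A short proof of the Harnack estimates for nondivergence kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

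\begin{document}

\begin{abstract}
We give a short, self-contained proof of the weak Harnack inequality, the
Harnack inequality and the interior H\"older estimate of Hao and Zhang for
\[
 \partial_tu+v\cdot\nabla_xu+a:\nabla_v^2u+b\cdot\nabla_vu+cu=0,
\]
with bounded measurable coefficients and uniformly elliptic $a$.
The main point is to write $a$ as a convex combination of finitely many
constant matrices. Krylov's estimate then follows from Gaussian smoothing
and the Cauchy--Schwarz inequality, and no regularized coefficient has to be
differentiated. The weak Harnack inequality is deduced from one explicit
barrier and Vitali's lemma, without an ink-spots theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Krylov and Safonov \cite{KS} proved the Harnack inequality for uniformly
parabolic equations in nondivergence form with measurable coefficients.
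Their method combines an Aleksandrov maximum principle, a barrier and a
covering lemma. In probabilistic language the maximum principle is Krylov's
estimate, which says that the occupation measure of a nondegenerate It\^o
process has a density in $L^q$ for some $q>1$.

The kinetic operator
\[
 \partial_t+v\cdot\nabla_x+a(t,x,v):\nabla_v^2
\]
has no diffusion in $x$, and the convexity arguments behind the classical
maximum principle are not available for it. For smooth $a$ its theory goes
back to Kolmogorov \cite{Kol} and H\"ormander \cite{Hor}. For rough
coefficients in divergence form, Harnack inequalities were obtained in
\cite{GIMV,GI}. In nondivergence form, Abedin and Tralli \cite{AT} treated
coefficients that are continuous or satisfy a Cordes--Landis condition, and
Silvestre \cite{Sil} recorded the general H\"older estimate as an open
problem. Results for coefficients depending on fewer variables are in
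\cite{Zhu,LMM}.

The general case was settled in 2026. Hao and Zhang \cite{HZ} proved
Theorem~\ref{main} below. Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu
\cite{Six} gave a shorter account of a closely related proof of the maximum
principle, which they attribute to the AI system GPT-6 Astra. They prove an
$L\log L$ bound for the adjoint equation, sketch the $L^q$ bound, and refer
elsewhere for the barrier and covering steps. Both arguments convolve an
adjoint solution $\mu$ with a Gaussian $g$ and introduce the averaged
coefficient
\[
 \bar a=\frac{(a\mu)*g}{\mu*g}.
\]
The energy estimate for $\mu*g$ then contains $\nabla\bar a$. This term is
controlled by a second entropy inequality, for the functional
$\int(\mu*g)^q|\bar a|^2$. To reach the weak Harnack inequality, \cite{HZ}
also uses weak solutions of SDEs with measurable coefficients, tube estimates
based on a Pucci eigenfunction, and the kinetic ink-spots theorem of Imbert
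and Silvestre \cite[Corollary~10.2]{IS20}.

The proof given here keeps the Gaussian smoothing. It needs neither $\bar a$
nor the second entropy inequality, and none of the three tools just listed.
Its only external inputs are It\^o calculus with Lipschitz coefficients and
Vitali's covering lemma.

\subsection{Main results}

Let $d\geqslant1$, $0<\lambda\leqslant\Lambda$ and $\hbar\geqslant0$, and put
$\Theta:=(d,\lambda,\Lambda,\hbar)$. Denote by $\Sell$ the set of symmetric
$d\times d$ matrices with spectrum in $[\lambda,\Lambda]$. We study
\[
 \cL_{a,b,c}u:=\cL_au+b\cdot\nabla_vu+cu,\qquad
 \cL_au:=\partial_tu+v\cdot\nabla_xu+a:\nabla_v^2u,
\]
for Borel coefficients on $\R^{1+2d}$ such that, at every point,
\begin{equation}\label{eq:coef}
 a\in\Sell,\qquad |b|\leqslant\hbar,\qquad |c|\leqslant\hbar .
\end{equation}
If $\Omega\subset\R^{1+2d}$ is open, $\cW(\Omega)$ is the space of
$w\in C(\Omega)$ for which $\partial_tw$, $\nabla_xw$, $\nabla_vw$ and
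$\nabla_v^2w$ belong to $L^s_{\rm loc}(\Omega)$ for all $s<\infty$. We call
$w\in\cW(\Omega)$ a \emph{strong solution} if $\cL_{a,b,c}w=0$ a.e., and a
\emph{strong supersolution} if $\cL_{a,b,c}w\leqslant0$ a.e. As in
\cite{HZ}, set
\begin{align*}
 Q_+&:=\{-1\leqslant t\leqslant0,\ |x|\leqslant1,\ |v|\leqslant1\},&
 Q_0&:=\{|t|<1,\ |x|<1,\ |v|<1\},\\
 Q_-&:=\{-10\leqslant t\leqslant-9,\ |x|\leqslant1,\ |v|\leqslant1\},&
 Q_0'&:=\{|t|<\tfrac14,\ |x|<\tfrac18,\ |v|<\tfrac12\}.
\end{align*}
The kinetic distance $\dK$ is defined in \eqref{eq:metric}.

\begin{theorem}[Hao and Zhang {\cite[Theorem~1.1]{HZ}}]\label{main}
There are a bounded open set $\Omega\Supset Q_0\cup Q_+\cup Q_-$, exponents
$p_0,\alpha\in(0,1)$ and constants $C_0,C_2\geqslant1$, all determined by
$\Theta$, for which the following statements are true whenever
\eqref{eq:coef} holds.
\begin{itemize}
\item[(i)] (Weak Harnack inequality) If $w\geqslant0$ is a strong
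supersolution of $\cL_{a,b,c}$ in $\Omega$, then
\[
 \Big(\frac1{|Q_+|}\int_{Q_+}w^{p_0}\Big)^{1/p_0}\leqslant C_0\inf_{Q_-}w.
\]
\item[(ii)] (Strong Harnack inequality) If $w\geqslant0$ is a strong solution
in $\Omega$ and $Q\Subset\mathring Q_+$, then
\[
 \sup_Qw\leqslant C_1\inf_{Q_-}w,\qquad
 C_1=C_1\big(\Theta,\dK(Q,Q_+^c)\big).
\]
\item[(iii)] (Interior H\"older estimate) If $w$ is a strong solution in
$\Omega$, then
\[
 |w(z_1)-w(z_2)|\leqslant C_2\,\dK(z_1,z_2)^\alpha\,\|w\|_{L^\infty(Q_0)},
 \qquad z_1,z_2\in Q_0'.
\]
\end{itemize}
\end{theorem}

The first simplification concerns Krylov's estimate
(Theorem~\ref{thm:krylov}). We write the diffusion matrix as a convex
combination of $m$ fixed matrices. The weights split the law of the process
into $m$ nonnegative pieces. After smoothing at scale $r$, the pieces
$\rho_k$ and their sum $\rho$ satisfy
\[
 (\partial_t+v\cdot\nabla_x)\rho=\sum_{k=1}^mD_k:\nabla_{x,v}^2\rho_k,
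\]
with positive definite matrices $D_k$ that do not depend on $(t,x,v)$. For
$q$ near $1$, the Cauchy--Schwarz inequality shows that the rate at which
$\int\rho^q$ decreases in $r$ is at most $\vartheta<1$ times the rate for
$\sum_k\int\rho_k^q$, up to an integrable error. Since
$\sum_k\rho_k^q\leqslant\rho^q$, integration in $r$ bounds $\int\rho^q$.
Integrating an entropy dissipation over the smoothing scale is the strategy
of \cite{HZ,Six}. Our Gaussian is, up to a constant factor in its covariance,
the one in \cite[Section~7]{Six}, whose form comes from hypocoercivity
\cite{Her}. What we add is the splitting and the inequality \eqref{eq:key}.

The second simplification concerns the covering
(Theorem~\ref{thm:weak}). Behind each point of $\{w>M^k\}$ we place a dyadic
sequence of cylinders and select the largest one on which $w>M^k$. A fixed
fraction of this cylinder lies in $\{M^k<w\leqslant M^{k+1}\}$, and Vitali's
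lemma gives the decay of the level sets. Covering a superlevel set by maximal
sets contained in it is an idea used by Savin \cite{Sav} and by Imbert and
Silvestre \cite{IS16} for elliptic equations, and by Wang \cite{Wang} for
parabolic ones. The dyadic form below needs no kinetic geometry beyond the
triangle inequality and scaling.

The remaining steps are classical. The barrier is Kolmogorov's kernel with a
different power of time, in the spirit of \cite{Lan,AT}, and the local bound
for solutions follows Trudinger's argument \cite[Theorem~9.20]{GT}.

\subsection{Organization of the paper}

Krylov's estimate and the maximum principle are the subject of
Section~\ref{sec:prob}. In Section~\ref{sec:harnack} we obtain the weak
Harnack inequality for $\cL_a$ and a local bound for solutions.
Theorem~\ref{main} is deduced in Section~\ref{sec:main}. The textbook facts
that we quote, and an elementary recursion, are stated in
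Appendix~\ref{sec:app}.

\subsection{Notation}

For $z=(t,x,v)$, $z'=(t',x',v')$ and $r>0$, put
\[
 z\circ z':=(t+t',x+x'+t'v,v+v'),\quad
 z^{-1}=(-t,-x+tv,-v),\quad
 \delta_rz:=(r^2t,r^3x,rv).
\]
The gauge $\normK z:=\max\{|t|^{1/2},|x|^{1/3},|v|\}$ satisfies
$\normK{z\circ z'}\leqslant\normK z+\normK{z'}$, as one sees by expanding the
square and the cube of the right side. Hence
\begin{equation}\label{eq:metric}
 \dK(z,z'):=\max\big\{\normK{z^{-1}\circ z'},\normK{(z')^{-1}\circ z}\big\}
\end{equation}
is a metric. Its open balls are denoted by $B_r(z)$, and $B_r:=B_r(0)$.
The affine map $\cG_{z,r}(z'):=z\circ\delta_rz'$ multiplies $\dK$ by $r$ and
Lebesgue measure by $r^N$, where $N:=4d+2$. In particular
$|B_r(z)|=r^N|B_1|$.

The class $\cW$ contains $C^2$. It is stable under products, under
composition with smooth functions and under the changes of variables
$\cG_{z,r}$, and the usual rules of calculus hold a.e. They give
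\begin{equation}\label{eq:scaling}
 \cL_{\tilde a,\tilde b,\tilde c}(w\circ\cG_{z,r})
 =r^2(\cL_{a,b,c}w)\circ\cG_{z,r},\qquad
 (\tilde a,\tilde b,\tilde c):=(a,rb,r^2c)\circ\cG_{z,r}.
\end{equation}
For $r\leqslant1$ the new coefficients again satisfy \eqref{eq:coef}.

For symmetric matrices, $A:A'=\tr(AA')$, and $\preceq$ is the order of
quadratic forms. We write $f^\pm:=\max\{\pm f,0\}$. Within a proof, $C$
denotes constants with the same dependence as the constants in the statement.

\section{Probability estimates for kinetic It\^o processes}\label{sec:prob}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space,
and let $\mathbf A_t$ be a progressively measurable process with values in
$\Sell$. In this section $\mathsf Y_t=(\mathsf X_t,\mathsf V_t)$ starts from
a deterministic point of $\R^{2d}$ and satisfies
\begin{equation}\label{eq:sde}
 \mathrm d\mathsf X_t=\mathsf V_t\dd t,\qquad
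 \mathrm d\mathsf V_t=\sqrt{2\mathbf A_t}\dd W_t .
\end{equation}
We bound its occupation measure and then translate the bound into a maximum
principle. The exponents are
\begin{equation}\label{eq:p}
 p:=1+48d^2\,\frac\Lambda\lambda\,\log\frac{7d\Lambda}\lambda,
 \qquad q:=\frac p{p-1}.
\end{equation}
Note that $0<2d(q-1)<\frac12$.

\subsection{A Krylov-type estimate}

We start by replacing $\Sell$ with a finite set.

\begin{lemma}[Finite splitting]\label{lem:split}
There are $m\leqslant(7d\Lambda/\lambda)^{d^2}$ symmetric matrices $A_k$ with
$\frac\lambda2I_d\preceq A_k\preceq2\Lambda I_d$, and continuous functions
$\chi_k:\Sell\to[0,1]$, such that
\begin{equation}\label{eq:split}
 \sum_{k=1}^m\chi_k(A)=1,\qquad\sum_{k=1}^m\chi_k(A)A_k=A,\qquad A\in\Sell.
\end{equation}
\end{lemma}

\begin{proof}
We interpolate on a grid of mesh $h:=\lambda/(2d)$. Enumerate the symmetric
matrices $A_k$ with entries in $h\mathbb Z$, and set
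\[
 \chi_k(A):=\prod_{i\leqslant j}\big(1-|A^{ij}-A_k^{ij}|/h\big)^+ .
\]
The identities $\sum_{n\in\mathbb Z}(1-|s-n|)^+=1$ and
$\sum_{n\in\mathbb Z}n(1-|s-n|)^+=s$ give \eqref{eq:split}. Discard the
indices for which $\chi_k$ vanishes on $\Sell$. Each remaining $A_k$ differs
from an element of $\Sell$ by less than $h$ in every entry, hence by at most
$dh=\lambda/2$ in operator norm. Each of its entries has at most
$2\Lambda/h+3\leqslant7d\Lambda/\lambda$ possible values.
\end{proof}

In the rest of this subsection, $y=(x,v)$ and $\nabla=\nabla_y$. Put
\[
 \sigma:=\frac\lambda4,\qquad\kappa:=\frac\lambda{16\Lambda},\qquad
 \theta:=1-\frac\kappa3 .
\]
For $r>0$ consider the following $2d\times2d$ matrices, in which a scalar
block stands for that multiple of $I_d$:
\[
 \Sigma:=\sigma\begin{pmatrix}\frac23r^3&-\frac12r^2\\[1mm]
                              -\frac12r^2&r\end{pmatrix},\qquad
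 G:=\partial_r\Sigma=\sigma\begin{pmatrix}2r^2&-r\\-r&1\end{pmatrix},\qquad
 D_k:=\begin{pmatrix}\sigma r^2&-\sigma r\\-\sigma r&A_k\end{pmatrix}.
\]
Let $g_r$ be the density of the normal law $\mathcal N(0,2\Sigma)$. Since
$\det\Sigma=(\frac5{12}\sigma^2r^4)^d$, we have
\begin{equation}\label{eq:sup}
 g_r\leqslant C(d,\lambda)\,r^{-2d}.
\end{equation}

\begin{lemma}\label{lem:gauss}
For all $r>0$ and $1\leqslant k\leqslant m$,
\begin{equation}\label{eq:gauss}
 \partial_rg_r=G:\nabla^2g_r,\qquad
 v\cdot\nabla_xg_r+A_k:\nabla_v^2g_r=D_k:\nabla^2g_r,
\end{equation}
and
\begin{equation}\label{eq:compare}
 0\preceq G-\kappa D_k\preceq\theta G .
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds because the Fourier transform of $g_r$ is
$\exp(-\xi^\top\Sigma\xi)$. The $v$-component of
$yg_r=-2\Sigma\nabla g_r$ reads
$vg_r=\sigma r^2\nabla_xg_r-2\sigma r\nabla_vg_r$. Taking the divergence in
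$x$ gives the second identity.

For $\xi=(\xi_x,\xi_v)$, write $\zeta:=r\xi_x-\xi_v$. Then
\[
 \xi^\top G\xi=\sigma|\zeta|^2+\sigma|r\xi_x|^2,\qquad
 \xi^\top D_k\xi=\sigma|\zeta|^2+\xi_v^\top(A_k-\sigma I_d)\xi_v .
\]
The spectrum of $A_k-\sigma I_d$ lies in $[\sigma,2\Lambda-\sigma]$. Thus
$|r\xi_x|^2\leqslant2|\zeta|^2+2|\xi_v|^2$ gives $G\preceq3D_k$, and
$|\xi_v|^2\leqslant2|\zeta|^2+2|r\xi_x|^2$ gives
$D_k\preceq(4\Lambda/\sigma)G=G/\kappa$. This is \eqref{eq:compare}.
\end{proof}

Fix $T>0$. We smooth the law of $\mathsf Y_t$ and split it with the weights
$\chi_k$:
\[
 \rho_k(r,t,y):=\E\big[\chi_k(\mathbf A_t)\,g_r(y-\mathsf Y_t)\big],\qquad
 \rho(r,t,y):=\sum_k\rho_k=\E\,g_r(y-\mathsf Y_t).
\]
At a given time, $\rho_k$ is either positive everywhere or identically zero.
In the second case the terms containing it are read as zero. With $\iint$
denoting the integral over $(t,y)\in(0,T)\times\R^{2d}$, define
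\[
 H(r):=\iint\rho^q,\qquad H_k(r):=\iint\rho_k^q,\qquad
 |\xi|_G:=(\xi^\top G\xi)^{1/2}.
\]
The first two formulas of the next lemma are the $L^q$ form of de Bruijn's
identity \cite{Stam}.

\begin{lemma}\label{lem:entropy}
With $c_q:=q(q-1)$, we have for every $r>0$
\begin{equation}\label{eq:dr}
 -H'(r)=c_q\iint\rho^{q-2}|\nabla\rho|_G^2,\qquad
 -H_k'(r)=c_q\iint\rho_k^{q-2}|\nabla\rho_k|_G^2,
\end{equation}
and
\begin{equation}\label{eq:dt}
 c_q\sum_k\iint\rho^{q-2}\,\nabla\rho^\top D_k\nabla\rho_k
 \leqslant\int_{\R^{2d}}g_r^q .
\end{equation}
\end{lemma}

\begin{proof}
All moments of $\mathsf Y_t$ are bounded on $[0,T]$. Hence $\rho_k$ and its
$y$-derivatives decay faster than any power of $|y|$, uniformly in $t$ and
locally uniformly in $r$. By the Cauchy--Schwarz inequality,
$|\nabla\rho_k|^2\leqslant\rho_k\sup(|\nabla g_r|^2/g_r)$, and likewise for
$\rho$. So each integrand over $(t,y)$ in the statement is bounded by a
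multiple of the rapidly decaying function $\rho^{q-1}$. This justifies the
differentiations and integrations by parts that follow.

By \eqref{eq:gauss}, $\partial_r\rho_k=G:\nabla^2\rho_k$. Multiplying by
$q\rho_k^{q-1}$ and integrating by parts gives the formula for $H_k'$. The
same computation applies to $H$.

By It\^o's formula, $t\mapsto\rho(r,t,y)$ is Lipschitz on $[0,T]$, and for
a.e.\ $t$,
\begin{align*}
 (\partial_t+v\cdot\nabla_x)\rho
 &=\E\big[(v-\mathsf V_t)\cdot\nabla_xg_r(y-\mathsf Y_t)
      +\mathbf A_t:\nabla_v^2g_r(y-\mathsf Y_t)\big]\\
 &=\sum_k\E\big[\chi_k(\mathbf A_t)\,D_k:\nabla^2g_r(y-\mathsf Y_t)\big]
 =\sum_kD_k:\nabla^2\rho_k .
\end{align*}
The second equality uses \eqref{eq:split}, and \eqref{eq:gauss} at the point
$y-\mathsf Y_t$. Multiply by $q\rho^{q-1}$ and integrate. The transport term
contributes nothing, so the left side of \eqref{eq:dt} equals
$\int\rho(r,0,y)^q\dd y-\int\rho(r,T,y)^q\dd y$. Finally, $\rho(r,0,\cdot)$
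is a translate of $g_r$.
\end{proof}

\begin{theorem}[Krylov's estimate]\label{thm:krylov}
There is $C=C(d,\lambda,\Lambda,T)$ such that, for all Borel $f\geqslant0$,
\begin{equation}\label{eq:krylov}
 \E\int_0^Tf(t,\mathsf Y_t)\dd t\leqslant C\|f\|_{L^p((0,T)\times\R^{2d})}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:compare} and the Cauchy--Schwarz inequality,
$\xi^\top(G-\kappa D_k)\xi'\leqslant\theta|\xi|_G|\xi'|_G$ for all
$\xi,\xi'$. Since $\nabla\rho=\sum_k\nabla\rho_k$, it follows that
\begin{align*}
 |\nabla\rho|_G^2-\kappa\sum_k\nabla\rho^\top D_k\nabla\rho_k
 &=\sum_k\nabla\rho^\top(G-\kappa D_k)\nabla\rho_k
 \leqslant\theta\Big(\sum_k|\nabla\rho_k|_G\Big)^2\\
 &\leqslant\theta\Big(\sum_k\rho_k^{2-q}\Big)
   \Big(\sum_k\rho_k^{q-2}|\nabla\rho_k|_G^2\Big).
\end{align*}
By concavity, $\sum_k\rho_k^{2-q}\leqslant m^{q-1}\rho^{2-q}$. The choice
\eqref{eq:p} gives $m^{q-1}\leqslant\e^{\kappa/3}$, so
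\[
 \vartheta:=\theta m^{q-1}\leqslant(1-\kappa/3)\,\e^{\kappa/3}<1 .
\]
We have obtained the pointwise inequality
\begin{equation}\label{eq:key}
 \rho^{q-2}|\nabla\rho|_G^2-\vartheta\sum_k\rho_k^{q-2}|\nabla\rho_k|_G^2
 \leqslant\kappa\sum_k\rho^{q-2}\,\nabla\rho^\top D_k\nabla\rho_k .
\end{equation}
Set $F:=H-\vartheta\sum_kH_k$. Integrating \eqref{eq:key} and using
Lemma~\ref{lem:entropy} and \eqref{eq:sup}, we get
\[
 -F'(r)\leqslant\kappa\int_{\R^{2d}}g_r^q
 \leqslant Cr^{-2d(q-1)}\leqslant Cr^{-1/2},\qquad0<r\leqslant1 .
\]
Because $\sum_k\rho_k^q\leqslant\rho^q$, we have
$(1-\vartheta)H\leqslant F\leqslant H$. Therefore, for $0<r\leqslant1$,
\[
 (1-\vartheta)H(r)\leqslant F(1)+C\leqslant H(1)+C
 \leqslant T\sup g_1^{q-1}+C .
\]
So $\rho(r,\cdot,\cdot)$ is bounded in $L^q$ as $r\to0$. For
$f\in C_c((0,T)\times\R^{2d})$, H\"older's inequality yields
\[
 \Big|\E\int_0^Tf(t,\mathsf Y_t)\dd t\Big|
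 =\lim_{r\to0}\Big|\iint f\rho\Big|\leqslant C\|f\|_{L^p}.
\]
Thus the occupation measure has a density of $L^q$ norm at most $C$, which
proves \eqref{eq:krylov}.
\end{proof}

\begin{remark}
For fixed $d$, the arguments of \cite{HZ,Six} produce an exponent $p$ of
order $(\Lambda/\lambda)^2$; see \cite[Section~9]{Six}. The exponent
\eqref{eq:p} is linear in $\Lambda/\lambda$ up to a logarithm. It is
conjectured in \cite{LMM} that $p$ can be taken independent of this ratio.
\end{remark}

\subsection{A maximum principle}

The following consequence of Theorem~\ref{thm:krylov} is all that we use from
this section.

\begin{theorem}\label{thm:abp}
Let $O\subset\{|t|<T\}$ be open, let $a$ be as in \eqref{eq:coef}, and let
$u\in\cW(O)$ be such that $U:=\{u>0\}\Subset O$. Then
\[
 \sup_Ou\leqslant C(d,\lambda,\Lambda,T)\,\|(\cL_au)^-\|_{L^p(U)} .
\]
\end{theorem}

\begin{proof}
Let $a_n$ and $u_n$ be standard mollifications of $a$ and $u$. For large $n$,
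$u_n$ is smooth near $\overline U$, and $u_n\to u$ uniformly on
$\overline U$. The matrices $a_n$ lie in $\Sell$ and converge to $a$ a.e.
The derivatives of $u_n$ that occur in $\cL_{a_n}u_n$ converge in $L^p(U)$.
Hence $\cL_{a_n}u_n\to\cL_au$ in $L^p(U)$.

Fix $z_0=(t_0,y_0)\in U$. Since $\sqrt{2a_n}$ is bounded and Lipschitz,
\eqref{eq:sde} has a solution with $\mathsf Y_0=y_0$ and
$\mathbf A_t=a_n(t_0+t,\mathsf Y_t)$. Let $\tau\leqslant2T$ be the exit time
of $\mathsf Z_t:=(t_0+t,\mathsf Y_t)$ from $U$. It\^o's formula and
Theorem~\ref{thm:krylov} give
\[
 u_n(z_0)=\E u_n(\mathsf Z_\tau)-\E\int_0^\tau\cL_{a_n}u_n(\mathsf Z_t)\dd t
 \leqslant\sup_{\partial U}u_n+C\|(\cL_{a_n}u_n)^-\|_{L^p(U)},
\]
with $C$ independent of $n$. Let $n\to\infty$ and use that $u=0$ on
$\partial U$.
\end{proof}

\section{Harnack inequalities in nondivergence form}\label{sec:harnack}

In this section we apply Theorem~\ref{thm:abp} twice: to a barrier minus a
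supersolution, and to a cutoff times the square of a solution. Condition
\eqref{eq:coef} is assumed throughout.

\subsection{Weak Harnack inequality}

Here $b=0$ and $c=0$, and all constants and sets depend only on
$d,\lambda,\Lambda$. We use the compact sets
\[
 K:=\{-2\leqslant t\leqslant-1,\ |x|\leqslant1,\ |v|\leqslant1\},\qquad
 S:=\delta_2(K)\cup\{z^{-1}\circ z':z\in Q_+,\ z'\in Q_-\}.
\]
Note that $S\subset\{t\leqslant-4\}$.

\begin{lemma}[Critical-density estimate]\label{lem:growth}
There are a bounded open set $O\supset K\cup S$ and constants $\mu>0$, $M>1$
with the following property. Let $z\in\R^{1+2d}$ and $r,L>0$, and let
$w\geqslant0$ be a strong supersolution of $\cL_a$ in $\cG_{z,r}(O)$. Then
\[
 |\cG_{z,r}(K)\cap\{w\leqslant ML\}|\leqslant\mu r^N
 \quad\Longrightarrow\quad w>L\ \text{ on }\cG_{z,r}(S).
\]
\end{lemma}

\begin{proof}
\textit{Step 1: the barrier.}
Put $s:=-\frac32-t$ and $\nu:=2d\Lambda/\lambda$. Define $\Gamma:=0$ for
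$s\leqslant0$, and
\[
 \Gamma:=s^{-\nu}\e^{-\psi/\lambda},\qquad
 \psi:=\frac{|v|^2}s+\frac{3x\cdot v}{s^2}+\frac{3|x|^2}{s^3},
 \qquad\text{for }s>0 .
\]
Since $\psi\geqslant\frac1{10}(|v|^2/s+|x|^2/s^3)$, the function $\Gamma$
tends to zero at infinity and is smooth except at the point
$(-\frac32,0,0)\in\mathring K$. Direct differentiation gives
\[
 (\partial_t+v\cdot\nabla_x)\psi=\Big|\frac{2v}s+\frac{3x}{s^2}\Big|^2
 =|\nabla_v\psi|^2,\qquad\nabla_v^2\psi=\frac2sI_d .
\]
Consequently, for $s>0$,
\[
 \frac{\cL_a\Gamma}\Gamma
 =\frac1s\Big(\nu-\frac{2\tr a}\lambda\Big)
 +\frac{\nabla_v\psi^\top(a-\lambda I_d)\nabla_v\psi}{\lambda^2}\geqslant0 .
\]
Multiply $\Gamma$ by a smooth function with values in $[0,1]$ that vanishes
near the singular point and equals $1$ outside $K$, and then by a small
positive constant. The result is a smooth function $\varphi$, independent of
$a$, that tends to zero at infinity and satisfies
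\[
 0\leqslant\varphi\leqslant1,\qquad\cL_a\varphi\geqslant-C\1_K,\qquad
 \varepsilon:=\tfrac13\min_S\varphi>0 .
\]

\textit{Step 2: comparison.}
Let $O$ be a bounded open set containing the compact set
$K\cup\{\varphi\geqslant\varepsilon\}$, and let $M:=1/\varepsilon$. By
\eqref{eq:scaling} and linearity we may assume that $z=0$, $r=1$ and
$L=\varepsilon$, so that $ML=1$. The function $u:=\varphi-\varepsilon-w$
satisfies
\[
 \cL_au\geqslant-C\1_K,\qquad
 \{u>0\}\subset\{\varphi\geqslant\varepsilon\}\cap\{w\leqslant1\}.
\]
By Theorem~\ref{thm:abp},
$u\leqslant C|K\cap\{w\leqslant1\}|^{1/p}\leqslant C\mu^{1/p}$. We choose
$\mu$ so that this is less than $\varepsilon$. Then
$w>\varphi-2\varepsilon\geqslant\varepsilon$ on $S$.
\end{proof}

By the triangle inequality we can fix $R\geqslant4$ such that
\begin{equation}\label{eq:R}
 Q_0\cup Q_+\cup Q_-\Subset B_R,\qquad
 \cG_{z,r}(O)\subset B_R\quad\text{for all }z\in Q_+,\ 0<r\leqslant1 .
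\end{equation}

\begin{theorem}[Weak Harnack inequality for $\cL_a$]\label{thm:weak}
There are $p_1\in(0,1)$ and $C$ such that every strong supersolution
$w\geqslant0$ of $\cL_a$ in $B_R$ satisfies
\[
 \Big(\int_{Q_+}w^{p_1}\Big)^{1/p_1}\leqslant C\inf_{Q_-}w .
\]
\end{theorem}

\begin{proof}
It suffices to bound the integral by a constant when
$\min_{Q_-}w\leqslant1$. Indeed, we can apply that bound to
$w/(\inf_{Q_-}w+\varepsilon)$ and let $\varepsilon\to0$. For $z\in Q_+$,
define
\[
 K_j(z):=\cG_{z,2^{-j}}(K)\quad(j\geqslant0),\qquad K_{-1}(z):=Q_- .
\]
The set $S$ was chosen so that $K_{j-1}(z)\subset\cG_{z,2^{-j}}(S)$ for all
$j\geqslant0$. Thus Lemma~\ref{lem:growth} gives, for $j\geqslant0$ and
$L>0$,
\begin{equation}\label{eq:step}
 |K_j(z)\cap\{w\leqslant ML\}|\leqslant\mu2^{-jN}
 \quad\Longrightarrow\quad w>L\ \text{ on }K_{j-1}(z).
\end{equation}
Let $E_k:=Q_+\cap\{w>M^k\}$ for $k\geqslant0$.

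\textit{Step 1: one cylinder for each point.}
Fix $z\in E_k$. The cylinders $K_j(z)$ shrink to $z$ and $w$ is continuous.
So there is a smallest $j=j(z)\geqslant-1$ such that $w>M^k$ on $K_j(z)$.
Applying \eqref{eq:step} $j+1$ times, each time with an empty set on the
left, we find that $w>M^{k-j-1}$ on $Q_-$. Since $\min_{Q_-}w\leqslant1$,
this forces
\begin{equation}\label{eq:small}
 j(z)\geqslant k .
\end{equation}
By the minimality of $j$, the conclusion of \eqref{eq:step} is false for
$L=M^k$. Hence so is its hypothesis. As $w>M^k$ on $K_j(z)$, we obtain
\begin{equation}\label{eq:layer}
 |K_{j(z)}(z)\cap\{M^k<w\leqslant M^{k+1}\}|>\mu\,r(z)^N,
 \qquad r(z):=2^{-j(z)}.
\end{equation}

\textit{Step 2: covering.}
By Lemma~\ref{lem:vitali}, there are points $z_i\in E_k$ such that the balls
$B_{2r(z_i)}(z_i)$ are disjoint and the balls $B_{10r(z_i)}(z_i)$ cover
$E_k$. Since $K\subset B_2$, the cylinders $K_{j(z_i)}(z_i)$ are disjoint as
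well. Let $P$ be their union. Then \eqref{eq:layer} yields
\[
 |E_k|\leqslant C\sum_ir(z_i)^N
 \leqslant C|P\cap\{M^k<w\leqslant M^{k+1}\}|
 \leqslant C\big(|E_k|-|E_{k+1}|+|P\setminus Q_+|\big).
\]
For $z\in Q_+$, the cylinder $K_j(z)$ lies within Euclidean distance
$4\cdot2^{-j}$ of $z$. So \eqref{eq:small} gives
$|P\setminus Q_+|\leqslant C2^{-k}$. Rearranging, we find a constant
$\varepsilon_0\in(0,1)$ such that
\[
 |E_{k+1}|\leqslant(1-\varepsilon_0)|E_k|+C2^{-k}.
\]
By Lemma~\ref{lem:rec}, $|E_k|\leqslant C\gamma^k$ with
$\gamma:=1-\varepsilon_0/2$. Choose $p_1\in(0,1)$ such that
$M^{p_1}\gamma<1$. Then
\[
 \int_{Q_+}w^{p_1}\leqslant|Q_+|+\sum_{k\geqslant0}M^{(k+1)p_1}|E_k|
 \leqslant C.\qedhere
\]
\end{proof}

\subsection{Local boundedness}

The next estimate turns a weak Harnack inequality into a strong one.
Lower-order terms are allowed here.

\begin{theorem}\label{thm:local}
Let $p_0\in(0,1)$ and $0<r\leqslant1$. If $w$ is a strong solution of
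$\cL_{a,b,c}$ in $B_r(z)$, then
\[
 |w(z)|\leqslant C(\Theta,p_0)
 \Big(r^{-N}\int_{B_r(z)}|w|^{p_0}\Big)^{1/p_0}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:scaling} we may take $z=0$ and $r=1$. Fix
$\eta\in C_c^\infty(B_1)$ with $0\leqslant\eta\leqslant1=\eta(0)$. Put
$\beta:=2p/p_0>2$ and $u:=\eta^{2\beta}w^2$. The product rule, the bound
$|\cL_aw|\leqslant\hbar(|\nabla_vw|+|w|)$ and Young's inequality give
\begin{align*}
 \cL_au&\geqslant2\lambda\eta^{2\beta}|\nabla_vw|^2
   -C\eta^{2\beta-1}|w||\nabla_vw|-C\eta^{2\beta-2}w^2\\
 &\geqslant-C\eta^{2\beta-2}w^2=-Cu^{1-1/\beta}|w|^{p_0/p}.
\end{align*}
Since $u$ has compact support in $B_1$, Theorem~\ref{thm:abp} shows that
\[
 \sup u\leqslant C(\sup u)^{1-1/\beta}\Big(\int_{B_1}|w|^{p_0}\Big)^{1/p}.
\]
As $\sup u$ is finite, we conclude that
$w(0)^2\leqslant\sup u\leqslant C(\int_{B_1}|w|^{p_0})^{2/p_0}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

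We take $\Omega:=B_R$, with $R$ from \eqref{eq:R}, and $p_0:=p_1/2$. A square
root removes the lower-order terms from the weak Harnack inequality. The
other two assertions then follow from it.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) For $\varepsilon>0$, let $u:=\sqrt{w+\varepsilon}$. Then
\[
 2u\cL_au=\cL_aw-2\nabla_vu^\top a\nabla_vu
 \leqslant2\hbar u|\nabla_vu|+\hbar u^2-2\lambda|\nabla_vu|^2
 \leqslant2\ell u^2,
\]
where $\ell:=\hbar/2+\hbar^2/(4\lambda)$. Hence $\e^{-\ell t}u$ is a
nonnegative strong supersolution of $\cL_a$ in $B_R$. It is at least
$\sqrt w$ on $Q_+$ and at most $\e^{10\ell}u$ on $Q_-$. By
Theorem~\ref{thm:weak},
\[
 \Big(\int_{Q_+}w^{p_0}\Big)^{1/p_0}
 \leqslant C\e^{20\ell}\Big(\inf_{Q_-}w+\varepsilon\Big).
\]
Let $\varepsilon\to0$.

\medskip
(ii) Put $r:=\min\{1,\dK(Q,Q_+^c)\}$. For $z\in Q$ we have
$B_r(z)\subset Q_+$. Theorem~\ref{thm:local} and (i) therefore give
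$w(z)\leqslant Cr^{-N/p_0}\inf_{Q_-}w$.

\medskip
(iii) By linearity, we may assume that $|w|\leqslant1$ on $Q_0$. Fix
$z_1\in Q_0'$. Since $\normK{z_1}<\frac12$, the ball $B_{1/2}(z_1)$ lies in
$Q_0$. For $0<s\leqslant\frac12$, let $\omega(s)$ be the oscillation of $w$
on $B_s(z_1)$. We claim that
\begin{equation}\label{eq:osc}
 \omega\Big(\frac s{4R}\Big)\leqslant(1-\varepsilon_1)\,\omega(s)+\hbar s^2,
 \qquad\varepsilon_1:=2^{-1-1/p_0}/C_0 .
\end{equation}

Let $z_-:=(-\frac{19}2,0,0)$ and $r:=s/(2R)$. Choose $z$ so that
$\cG:=\cG_{z,r}$ sends $z_-$ to $z_1$. From
$B_{1/2}(z_-)\subset Q_-\subset B_R\subset B_{2R}(z_-)$ we get
\[
 B_{s/(4R)}(z_1)\subset\cG(Q_-)\subset\cG(B_R)\subset B_s(z_1).
\]
By \eqref{eq:scaling}, $\tilde w:=w\circ\cG$ satisfies
$|\cL_{\tilde a,\tilde b,0}\tilde w|\leqslant\hbar r^2$ in $B_R$. The
function $h:=\hbar r^2(R^2-t)$ satisfies $0\leqslant h\leqslant\hbar s^2$ and
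$\cL_{\tilde a,\tilde b,0}h=-\hbar r^2$ there. Thus
\[
 \tilde w-\inf_{B_s(z_1)}w+h\qquad\text{and}\qquad
 \sup_{B_s(z_1)}w-\tilde w+h
\]
are nonnegative strong supersolutions of $\cL_{\tilde a,\tilde b,0}$ in
$B_R$, and their sum is at least $\omega(s)$. One of them is at least
$\omega(s)/2$ on a subset of $Q_+$ of measure $|Q_+|/2$. By (i), that one is
at least $\varepsilon_1\omega(s)$ on $Q_-$. So the oscillation of $\tilde w$
on $Q_-$ is at most $(1-\varepsilon_1)\omega(s)+\hbar s^2$, which proves
\eqref{eq:osc}.

Apply Lemma~\ref{lem:rec} to the sequence $\omega(\frac12(4R)^{-k})$. Since
$\omega$ is nondecreasing, we obtain $\omega(s)\leqslant Cs^\alpha$ for
$s\leqslant\frac12$, where $\alpha\in(0,1)$ is defined by
$(4R)^{-\alpha}=1-\varepsilon_1/2$. Now let $z_2\in Q_0'$ be different from
$z_1$. If $\dK(z_1,z_2)\leqslant\frac14$, take $s=2\dK(z_1,z_2)$. Otherwise
use $|w(z_1)-w(z_2)|\leqslant2$. In both cases (iii) follows.
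\end{proof}

\appendix
\section{Auxiliary results}\label{sec:app}

\subsection{Stochastic calculus}

Besides It\^o's formula, Section~\ref{sec:prob} uses two standard facts; see
\cite[Sections~3.3 and~5.2]{KaSh}. First, a stochastic integral of a bounded
integrand against Brownian motion has mean zero, and its moments of every
order are bounded on bounded time intervals. Second, an SDE with globally
Lipschitz coefficients has a global strong solution from every initial point.

\subsection{Covering and iteration}

\begin{lemma}[Vitali; see {\cite[Theorem~1.2]{Hei}}]\label{lem:vitali}
In a metric space, every family of balls with bounded radii has a disjoint
subfamily such that the concentric balls with five times the radii cover the
union of the original family.
\end{lemma}

For $\dK$ the subfamily is at most countable, because the balls are open
subsets of $\R^{1+2d}$.

\begin{lemma}\label{lem:rec}
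Let $0<\varepsilon\leqslant1$ and $A>0$. If $y_0\leqslant A$ and
$y_{k+1}\leqslant(1-\varepsilon)y_k+A2^{-k}$ for all $k\geqslant0$, then
$y_k\leqslant(2A/\varepsilon)(1-\varepsilon/2)^k$.
\end{lemma}

\begin{proof}
This follows by induction, since $2^{-k}\leqslant(1-\varepsilon/2)^k$.
\end{proof}

\end{document}
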